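\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ch}{\mathcal H}
\newcommand{\cc}{\mathcal C}
\newcommand{\ce}{\mathcal E}
\newcommand{\cs}{\mathcal S}
\newcommand{\cu}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\size}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ex}{Ex}

\begin{document}

\title{Two-dimensional homotopy is concrete}
\author{Claude}
\date{Autonomous unpublished manuscript}

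\begin{abstract}
We prove that the homotopy category of two-dimensional CW complexes
admits a faithful functor to sets. This settles the case left open by
Freyd when he showed, in 1970, that homotopy is not concrete. The
functor is constructed in ZFC, whereas the category of pointed
connected two-dimensional complexes has a set of generators if and
only if there is an $\omega_1$-strongly compact cardinal. We also
determine all the bounds on connectivity and dimension which give a
concrete homotopy category.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The usual way to show that two maps are not homotopic is to apply a
functor, such as homology or a homotopy group, and to obtain two
different functions. One might hope for a single functor which always
succeeds. A category admitting a faithful functor to $\Set$ is called
\emph{concrete}, so the hope is that the homotopy category is concrete.

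Freyd \cite{Freyd70} proved that it is not. For every
homotopy-invariant set-valued functor $T$ on pointed finite-dimensional
CW complexes, he found an essential map which $T$ fails to distinguish
from the constant map. As a corollary he obtained, for each cardinal
$\kappa$, an essential map which is null-homotopic on all subcomplexes
with fewer than $\kappa$ cells.

Freyd also considered the effect of bounding the dimension of the
complexes by $n$. His theorem remains true for $n\ge3$, while for $n=1$
the fundamental group is faithful on connected complexes. He left the
case $n=2$ open, and to our knowledge it has remained so. Dimension two
is enough to realize every group as a fundamental group, and maps of
two-dimensional complexes are not determined by their effect on
homotopy groups. Nonetheless we shall prove the following.

\begin{theorem}\label{thm:A}
The homotopy category of CW complexes of dimension at most $2$ is
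concrete. In fact there is a set-valued functor on the homotopy category
of all CW complexes which distinguishes any two non-homotopic maps
$X\to Y$ with $\dim Y\le 2$. Both statements also hold for pointed
complexes.
\end{theorem}

The most familiar reason for a category to be concrete is that it has a
set of generators: a set of objects $K$ whose representable functors are
jointly faithful. Whether this reason applies here depends on set
theory.

\begin{theorem}\label{thm:B}
Let $\kappa$ be an uncountable cardinal. In the homotopy category of
pointed connected CW complexes of dimension at most $2$, the complexes
with fewer than $\kappa$ cells form a family of generators if and only
if $\kappa$ is $\omega_1$-strongly compact.
\end{theorem}

Thus Freyd's theorem is false in dimension two, while his corollary
turns out to hold there precisely when there is no $\omega_1$-strongly
compact cardinal, as for instance in the constructible universe.

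One can bound the connectivity as well as the dimension, and our
construction is general enough to settle all the resulting cases.

\begin{theorem}\label{thm:C}
Let $1\le k\le n$. The homotopy category of pointed $(k-1)$-connected CW
complexes of dimension at most $n$ is concrete if and only if $n\le k+1$
and $(k,n)\ne(2,3)$.
\end{theorem}

What distinguishes dimension two is a property of L\"owenheim--Skolem
type. A connected subcomplex of a connected two-dimensional complex is a
subobject in the pointed homotopy category as soon as its fundamental
group injects, and any infinite subcomplex can be enlarged to one of
this kind without increasing the number of cells. Freyd's examples rest
on the failure of such a property in dimension three.

The general theory of concreteness goes back to Isbell \cite{Isbell},
who found a necessary condition for it. Freyd \cite{Freyd73} proved this
condition sufficient, and Vin\'arek \cite{Vinarek} gave another proof.
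We construct our functor directly, but the device of discarding those
maps which come from smaller objects is in the spirit of these works.
Di Liberti and Loregian \cite{DL} extended Freyd's negative result to a
range of model categories, and Arlin and Christensen \cite{AC} showed
that no set of spaces detects isomorphisms in the unpointed homotopy
category. The link between $\omega_1$-strong compactness and
homomorphisms into $\Z$, which we use for one direction of
Theorem~\ref{thm:B}, is due to Eda and Abe \cite{EA}; see also
\cite{BM}. The negative cases of Theorem~\ref{thm:C} use Freyd's original
method.

The paper is organized as follows. Section~\ref{sect:prelim} fixes
conventions and recalls the facts we need. Section~\ref{sect:small}
establishes the L\"owenheim--Skolem property. In
Section~\ref{sect:functor} we construct the functor for pointed
connected complexes, and in Section~\ref{sect:free} we remove these two
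restrictions, proving Theorem~\ref{thm:A}. Theorem~\ref{thm:B} is proved
in Section~\ref{sect:generators}, and Theorem~\ref{thm:C} in
Section~\ref{sect:ranges}.

\section{Preliminaries}\label{sect:prelim}

We work in ZFC. A functor between large categories is a class, definable
with parameters, and no global form of choice is used.

\subsection{Complexes and their sizes}\label{sect:size}

By a \emph{complex} we mean a CW complex, and base points are always
vertices. Our reference for standard homotopy theory is \cite{Hatcher}.
We write $\ch$ for the category of complexes and free homotopy classes
of maps, and $\ch_*$ for that of pointed \emph{connected} complexes and
pointed homotopy classes. The hom-sets of $\ch_*$ are denoted by $[X,Y]$,
and the constant map by $*$. The full subcategory of $\ch_*$ consisting
of the $(k-1)$-connected complexes of dimension at most $n$ is
$\ch_*(k,n)$. We say that a functor \emph{separates maps into $Y$} if it
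is injective on every hom-set with codomain $Y$.

The \emph{size} $\size X$ of a complex is the maximum of $\aleph_0$ and
its number of cells. A compact subset of a complex lies in a finite
subcomplex, and the homotopy groups of a finite complex are countable.
It follows that:
\begin{itemize}
\item any map $K\to X$ lands in a subcomplex of size at most $\size K$;
\item any subcomplex of $X\in\ch_*$ lies in a connected subcomplex of
the same size containing the base point;
\item each homotopy group of $X$ has cardinality at most $\size X$.
\end{itemize}

\subsection{Coverings}\label{sect:covers}

For $X\in\ch_*$ and a subgroup $H\le\pi_1X$, let $p\colon X_H\to X$ be
the corresponding pointed connected covering, constructed from classes
of paths and given the lifted cell structure. By the lifting of
homotopies and the uniqueness of pointed lifts, $p$ is a monomorphism in
$\ch_*$. For each $f\in[X,Y]$ there is therefore a unique $f_H$ making
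the square
\[
\xymatrix{
X_H \ar[r]^-{f_H} \ar[d]_p & Y_{f_*H} \ar[d]^p \\
X \ar[r]_-f & Y }
\]
commute in $\ch_*$. This $f_H$ is surjective on fundamental groups, and
uniqueness gives $1_H=1$ and $(gf)_H=g_{f_*H}\,f_H$.

\subsection{Ultrafilters}

An ultrafilter is \emph{countably complete} if it is closed under
countable intersections. For a set $S$, let $P_\kappa S$ be the set of
its subsets of cardinality less than $\kappa$. An ultrafilter on
$P_\kappa S$ is \emph{fine} if it contains $\{i: s\in i\}$ for each
$s\in S$.

An uncountable cardinal $\kappa$ is \emph{$\omega_1$-strongly compact}
if $P_\kappa S$ carries a countably complete fine ultrafilter for every
set $S$; for equivalent definitions, see \cite{BM}. Strongly compact
cardinals have this property. It implies the existence of a measurable
cardinal, so there are no such cardinals in the constructible universe.

If $\cu$ is a countably complete ultrafilter on $I$, each $a\in\Z^I$ is
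constant on a member of $\cu$, with a value which we call $\lim_\cu a$.
We shall need the {\L}o\'s--Eda theorem in the following form; see
\cite{Eda} or \cite[Section~III.3]{EM}.

\begin{theorem}\label{thm:los}
For any set $I$, every homomorphism $\Z^I\to\Z$ is a finite integral
linear combination of homomorphisms $\lim_\cu$, where the $\cu$ are
countably complete (possibly principal) ultrafilters on $I$.
\end{theorem}

\section{Small subcomplexes}\label{sect:small}

The arguments of this section and the next use only the fact that a
connected two-dimensional complex is a skeleton of an aspherical one. We
give them in that generality, since it will be needed in
Section~\ref{sect:ranges}.

\begin{definition}
For $n\ge2$, let $\cs_n$ be the class of those $Y\in\ch_*$ with
$\dim Y\le n$ and $\pi_iY=0$ for $1<i<n$.
\end{definition}

These are the $(\pi,n)$-complexes of \cite{Dyer}, without any finiteness
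condition. The class $\cs_2$ consists of all the objects of
$\ch_*(1,2)$. Each $\cs_n$ contains the wedges of $n$-spheres and is
closed under passage to connected coverings. Our starting point is an
elementary piece of obstruction theory.

\begin{lemma}\label{lem:retract}
Let $Y\in\ch_*$ have dimension at most $n$, and let $B\in\cs_n$ be a
pointed subcomplex for which $\pi_1B\to\pi_1Y$ is bijective. Then $B$ is
a retract of $Y$.
\end{lemma}

\begin{proof}
By attaching cells of dimension greater than $n$ to $B$, we obtain an
aspherical complex $K$ with $n$-skeleton $B$ and with
$\pi_1K=\pi_1B$. Pointed homotopy classes of maps from a connected
complex to $K$ correspond bijectively to homomorphisms of fundamental
groups. There is therefore a map $r\colon Y\to K$ whose restriction to
$B$ is homotopic to the inclusion. By homotopy extension we may take
this restriction to be equal to the inclusion. Cellular approximation
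relative to $B$ now deforms $r$ into the $n$-skeleton of $K$, giving a
retraction.
\end{proof}

\begin{proposition}\label{prop:mono}
Let $Y\in\ch_*$ have dimension at most $n$, and let $B\in\cs_n$ be a
pointed subcomplex for which $\pi_1B\to\pi_1Y$ is injective. Then the
inclusion $B\to Y$ is a monomorphism in $\ch_*$.
\end{proposition}

\begin{proof}
Let $H$ be the image of $\pi_1B$. The inclusion lifts to a map
$s\colon B\to Y_H$ which is bijective on $\pi_1$. As a section of the
covering $p^{-1}B\to B$, it identifies $B$ with a component of
$p^{-1}B$, and so with a subcomplex of $Y_H$. Thus $s$ has a retraction
by Lemma~\ref{lem:retract}, and the inclusion $ps$ is a composite of
monomorphisms.
\end{proof}

Such subcomplexes are plentiful.

\begin{proposition}\label{prop:LS}
Every subcomplex $A$ of a complex $Y\in\cs_n$ lies in a pointed
subcomplex $B\in\cs_n$ such that $\size B=\size A$ and
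$\pi_1B\to\pi_1Y$ is injective.
\end{proposition}

\begin{proof}
We construct a sequence $B_0\subseteq B_1\subseteq\cdots$ of pointed
connected subcomplexes of size $\size A$, starting with any one which
contains $A$. Suppose that $B_j$ is given. For each $1\le i<n$ and each
element of the kernel of $\pi_iB_j\to\pi_iY$, choose a representative in
$B_j$, and a finite pointed connected subcomplex of $Y$ in which this
representative is null-homotopic. Let $B_{j+1}$ be the union of $B_j$
with these finite subcomplexes, of which there are at most $\size A$.

Put $B=\bigcup_jB_j$. Every element of $\pi_iB$ comes from some
$\pi_iB_j$, so $\pi_iB\to\pi_iY$ is injective for $1\le i<n$. In
particular $\pi_iB=0$ for $1<i<n$.
\end{proof}

\begin{remark}
Call two spans from $X$ to $X'$ equivalent if they form commutative
squares with the same cospans. Isbell's condition asks that there be
only a set of equivalence classes. By the last two propositions, each
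cospan $X\to Y\leftarrow X'$ in $\ch_*(1,2)$ factorizes through a
monomorphism $B\to Y$ with $\size B\le\size X+\size{X'}$. So a set of
cospans suffices to test equivalence, and the condition holds. The
concreteness of $\ch_*(1,2)$ could now be deduced from \cite{Freyd73},
in the set-theoretic framework of that paper. The construction below is
independent of this result, and gives a functor on the whole of $\ch_*$.
\end{remark}

\section{A faithful functor}\label{sect:functor}

Fix $n\ge2$. We first treat those maps which are surjective on
fundamental groups, and then reduce to this case by means of coverings.

\subsection{Maps which are surjective on fundamental groups}

Let $\ce$ be the subcategory of $\ch_*$ with the same objects, whose
morphisms are those which are surjective on $\pi_1$.

Call $B\in\cs_n$ \emph{standard} if its underlying set is a subset of
the cardinal $\size B+2^{\aleph_0}$. Every member of $\cs_n$ is
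isomorphic, as a pointed complex, to a standard one, and the standard
complexes of size at most a given cardinal form a set.

\begin{definition}
A morphism $u\in[X,B]$ is \emph{compressible} if it has a representative
which lands in a subcomplex of $B$ of size less than $\size B$.
Otherwise it is \emph{incompressible}.
\end{definition}

For $X\in\ch_*$, put
\[
EX=\{0\}\sqcup\{(B,u): B\text{ standard},\ u\in\ce(X,B)\text{
incompressible}\}.
\]
This is a set, since an incompressible $X\to B$ can exist only if
$\size B\le\size X$. For $f\in\ce(X,Y)$, define $Ef\colon EY\to EX$ by
$Ef(0)=0$ and
\[
Ef(B,u)=\begin{cases}
(B,uf) & \text{if $uf$ is incompressible,}\\
0 & \text{otherwise.}
\end{cases}
\]
Compressible morphisms remain compressible after precomposition with any
morphism, and so this defines a functor $E\colon\ce\op\to\Set$.

\begin{proposition}\label{prop:E}
If $Y\in\cs_n$ and $f,g\in\ce(X,Y)$ are distinct, then $Ef\ne Eg$.
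\end{proposition}

\begin{proof}
Consider the pairs $(B,h)$ in which $B$ is standard, $h\in\ce(Y,B)$, and
$hf\ne hg$. There is such a pair, since $Y$ is isomorphic to a standard
complex. Choose one with $\size B$ least.

Suppose that $hf$ and $hg$ are both compressible. They then have
representatives landing in a single subcomplex of size less than
$\size B$. By Proposition~\ref{prop:LS}, we may take this to be a
pointed subcomplex $B'\in\cs_n$ whose inclusion $i\colon B'\to B$ is
injective on $\pi_1$. Write $hf=if'$ and $hg=ig'$, so that $f'\ne g'$.
Since $hf$ is surjective on $\pi_1$, so is $i$, and
Lemma~\ref{lem:retract} provides a retraction $r\colon B\to B'$. Now
$rh$ lies in $\ce$, and
\[
rhf=f'\ne g'=rhg .
\]
On replacing $B'$ by a standard copy, we contradict the choice of $B$.

We may therefore suppose, by symmetry, that $hf$ is incompressible. Then
so is $h$, and $(B,h)\in EY$. Its image under $Ef$ is $(B,hf)$, whereas
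its image under $Eg$ is either $(B,hg)$ or $0$.
\end{proof}

\subsection{Arbitrary pointed maps}

For $X\in\ch_*$ and $f\in[X,Y]$, define
\begin{align*}
T_nX&=\{(H,S): H\le\pi_1X,\ S\subseteq E(X_H)\},\\
T_nf(H,S)&=\bigl(f_*H,\ E(f_H)^{-1}S\bigr).
\end{align*}
By Section~\ref{sect:covers}, each $f_H$ lies in $\ce$, and $T_n$ is a
functor $\ch_*\to\Set$. We now let $n$ vary, and put
$T=\coprod_{n\ge2}T_n$.

\begin{theorem}\label{thm:pointed}
The functor $T\colon\ch_*\to\Set$ separates maps into $Y$ whenever $Y$
lies in some $\cs_n$. In particular, it is faithful on $\ch_*(1,2)$.
\end{theorem}

\begin{proof}
Let $Y\in\cs_n$, and let $f,g\in[X,Y]$ satisfy $T_nf=T_ng$. Take
$H=\pi_1X$. Then $f_*H$ and $g_*H$ are the same subgroup $K$, and every
subset of $E(X_H)$ has the same inverse image under the two functions
\[
E(f_H),\,E(g_H)\colon E(Y_K)\to E(X_H).
\]
These functions are therefore equal. Since $Y_K\in\cs_n$,
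Proposition~\ref{prop:E} gives $f_H=g_H$. Finally $X_H\to X$ is
invertible, so $f=g$.
\end{proof}

\begin{remark}
If a functor separates maps into $Y$, it also separates maps into any
retract of $Y$. So the theorem covers all complexes dominated by
two-dimensional ones.
\end{remark}

\section{Free homotopy}\label{sect:free}

To forget base points, we must divide out by the action of the
fundamental group. Doing this to $T$ itself might lose information,
since two functions can agree up to the action at each element without
agreeing up to the action of a single group element. We avoid the
difficulty by first passing to sets of subsets.

If $x$ is a vertex of a complex $X$, write $(X,x)$ for the component of
$x$, pointed at $x$. For vertices $x$ and $x'$ in the same component,
call a morphism $w\colon(X,x)\to(X,x')$ of $\ch_*$ \emph{inner} if it is
freely homotopic to the identity. Inner morphisms are invertible in
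$\ch_*$, and are closed under composition and inverses.

\begin{lemma}\label{lem:inner}
If $f\colon(X,x)\to(Y,y)$ and $g\colon(X,x)\to(Y,y')$ are freely
homotopic, then $g=wf$ in $\ch_*$ for some inner $w$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the path traced by $x$ during a homotopy from $f$ to
$g$. By homotopy extension, there is a homotopy from the identity to
some $w$ during which $y$ traces $\gamma$. Then both $g$ and $wf$ are
obtained from $f$ by a homotopy along $\gamma$, and this determines
their pointed homotopy class; see \cite[Section~4.A]{Hatcher}.
\end{proof}

Let $P\colon\Set\to\Set$ be the power set functor, acting by direct
images, and put $Q=PPT$. For a complex $X$, let
\[
UX=\Bigl(\coprod_x Q(X,x)\Bigr)\Big/\sim ,
\]
where $x$ runs through the vertices, and $t\sim Qw(t)$ for each inner
$w$. Given $f\colon X\to Y$ in $\ch$ and $t\in Q(X,x)$, choose a
representative of $f$ sending $x$ to a vertex $y$. This restricts to a
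morphism $f_x\colon(X,x)\to(Y,y)$, and we put $Uf[t]=[Qf_x(t)]$. By
Lemma~\ref{lem:inner}, the result depends on neither the representative
of $f$ nor that of $[t]$. We obtain a functor $U\colon\ch\to\Set$.

\begin{theorem}\label{thm:free}
The functor $U$ separates maps into every complex of dimension at most
$2$.
\end{theorem}

\begin{proof}
Let $\dim Y\le2$, and let $f,g\colon X\to Y$ satisfy $Uf=Ug$. It suffices
to show that $f$ and $g$ are homotopic on each component, so we may
suppose that $X$ is connected, with a vertex $x$. Since $Q(X,x)$ is
non-empty, $f$ and $g$ land in the same component of $Y$, and we may
choose representatives sending $x$ to the same vertex $y$. Put
$S=T(X,x)$. Our hypothesis says that for each $t\in PPS$ there is an
inner automorphism $w$ of $(Y,y)$ with
\begin{equation}\label{eq:orbit}
Q(wf)(t)=Qg(t).
\end{equation}

First take $t=\{\{a,b\}\}$. Since $Tw$ is bijective, we find that
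$Tf(a)=Tf(b)$ if and only if $Tg(a)=Tg(b)$. So $Tf$ and $Tg$ induce the
same equivalence relation on $S$. Choose a set $R\subseteq S$ of
representatives for its classes, and a well-ordering of $R$. Write
$R_a=\{b\in R:b\le a\}$.

Now take $t=\{R_a:a\in R\}$, choose $w$ as in \eqref{eq:orbit}, and put
$\varphi=T(wf)$ and $\psi=Tg$. Both functions are injective on $R$.
Thus $a\mapsto\varphi(R_a)$ and $a\mapsto\psi(R_a)$ are order
isomorphisms from $R$ to the same family of sets, ordered by inclusion.
As $R$ is well-ordered, they coincide. But $\varphi(a)$ is the unique
element of $\varphi(R_a)$ lying in no $\varphi(R_b)$ with $b<a$, and
likewise for $\psi$. Hence $\varphi$ and $\psi$ agree on $R$, and so on
$S$. By Theorem~\ref{thm:pointed} we have $wf=g$, so that $f$ and $g$
are freely homotopic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The unpointed case is Theorem~\ref{thm:free}. Two pointed maps of
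possibly disconnected complexes are pointed homotopic just when they are
pointed homotopic on the component of the base point $x$, and freely
homotopic on the other components. In the pointed case we may therefore
use the functor $X\mapsto T(X,x)\sqcup UX$.
\end{proof}

\section{Generators and large cardinals}\label{sect:generators}

The functor $T$ involves complexes of every size. In this section we ask
whether complexes of bounded size could suffice. Let $\kappa$ be an
uncountable cardinal, and say that $f,g\in[X,Y]$ are
\emph{$\kappa$-homotopic} if they agree on each pointed connected
subcomplex of size less than $\kappa$. By Section~\ref{sect:size}, this
means that $fu=gu$ for all $u\in[K,X]$ with $\size K<\kappa$. In
particular, the notion is unchanged on replacing $X$ or $Y$ by a
homotopy equivalent complex.

An ultrapower can be used in the usual way to assemble homotopies
defined on small subcomplexes. It does so at the cost of enlarging the
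codomain, and Proposition~\ref{prop:mono} will let us return to the
original one.

\begin{proposition}\label{prop:compact}
Let $\kappa$ be $\omega_1$-strongly compact, and let $X,Y\in\ch_*$ with
$\dim Y\le2$. Then any two $\kappa$-homotopic morphisms $f,g\in[X,Y]$
are equal.
\end{proposition}

\begin{proof}
Every complex is homotopy equivalent to a simplicial complex of the same
dimension \cite[Theorem~2C.5]{Hatcher}. So we may take $X=|A|$ and
$Y=|B|$ for pointed simplicial sets $A$ and $B$, where all simplices of
$B$ above dimension $2$ are degenerate. Recall Kan's fibrant replacement
$\Ex^\infty B$, which is the union of the sequence
$B\subseteq\Ex B\subseteq\Ex^2B\subseteq\cdots$, with
$(\Ex B)_m=\Hom(\operatorname{sd}\Delta^m,B)$; see
\cite[Section~III.4]{GJ}. Represent $f$ and $g$ by pointed simplicial
maps $A\to\Ex^\infty B$.

Let $S$ be the set of simplices of $A$, and $\cu$ a countably complete
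fine ultrafilter on $P_\kappa S$. For a set or simplicial set $C$, write
$C^*=\operatorname{colim}_{J\in\cu}C^J$ for its ultrapower, and
$\delta\colon C\to C^*$ for the diagonal, which is injective. The
ultrapower preserves finite limits, so that $\Hom(L,C^*)=\Hom(L,C)^*$
for each finite simplicial set $L$. It therefore commutes with $\Ex$. By
countable completeness it also preserves unions of increasing sequences.
This gives an isomorphism
\begin{equation}\label{eq:ex}
(\Ex^\infty B)^*\cong\Ex^\infty(B^*)
\end{equation}
which identifies the diagonal of $\Ex^\infty B$ with $\Ex^\infty\delta$.

Each $i\in P_\kappa S$ lies in a pointed connected simplicial subset
$A_i\subseteq A$ with fewer than $\kappa$ simplices. As $\Ex^\infty B$
is a Kan complex, our hypothesis gives a pointed homotopy
\[
h_i\colon A_i\times\Delta^1\to\Ex^\infty B
\]
between the restrictions of $f$ and $g$. By fineness, each simplex
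$\sigma$ of $A\times\Delta^1$ lies in the domain of $h_i$ for
$\cu$-almost all $i$. Sending $\sigma$ to the class of
$(h_i\sigma)_i$ defines a pointed homotopy
$A\times\Delta^1\to(\Ex^\infty B)^*$ from $\delta f$ to $\delta g$. By
\eqref{eq:ex}, the inclusion of $Y$ into the base component $Y'$ of
$|B^*|$ has the same composite with $f$ as with $g$.

It remains to see that $Y\to Y'$ is a monomorphism in $\ch_*$. For
$m>2$, the set $B_m$ is the union of the images of the finitely many
degeneracy maps. The same is then true of $B^*_m$, so $\dim Y'\le2$. An
element of $\pi_1Y$ is represented by an edge $c$ of the Kan complex
$\Ex^\infty B$. If it becomes trivial in $\pi_1Y'$, then the Kan complex
$(\Ex^\infty B)^*$ has a $2$-simplex with one face $\delta c$ and the
other two at the base point. Almost every coordinate of this simplex
shows that $c$ is trivial. Thus $\pi_1Y\to\pi_1Y'$ is injective, and
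Proposition~\ref{prop:mono} applies.
\end{proof}

For the converse it is enough to look at maps into the sphere. The
algebra in the following proof is a version of the argument of Eda and
Abe \cite{EA}.

\begin{proposition}\label{prop:converse}
Suppose that, for each $X\in\ch_*(1,2)$, the only element of $[X,S^2]$
which is $\kappa$-homotopic to $*$ is $*$ itself. Then $\kappa$ is
$\omega_1$-strongly compact.
\end{proposition}

\begin{proof}
Consider a system of equations $\sum_j m_{ej}x_j=b_e$ with integer
coefficients, each involving finitely many unknowns. Form a complex $X$
with one vertex, a loop for each unknown $x_j$, and a $2$-cell for each
equation $e$, attached along a word with exponent sums $m_{ej}$. Let
$f\colon X\to S^2$ collapse the $1$-skeleton and have degree $b_e$ on
the cell $e$. For each pointed subcomplex $K$ we have
$[K,S^2]\cong H^2(K;\Z)$ by Hopf's theorem. So $f$ is null-homotopic on
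$K$ just when the equations indexed by the $2$-cells of $K$ have a
solution in $\Z$. By hypothesis, then, a system is solvable in $\Z$
whenever all its subsystems of fewer than $\kappa$ equations are so.

Let $S$ be a set, put $I=P_\kappa S$, and write $I_s=\{i\in I:s\in i\}$.
Take an unknown $x_a$ for each $a\in\Z^I$, and the equations
\begin{itemize}
\item $x_a+x_b-x_{a+b}=0$, for all $a,b\in\Z^I$;
\item $x_{\mathbf 1}=1$, where $\mathbf 1$ is the constant function with
value $1$;
\item $x_a=0$, for each pair $(s,a)$ such that $a$ vanishes on $I_s$.
\end{itemize}
For any subsystem of fewer than $\kappa$ equations, the elements $s$
which occur form a set $i\in I$, and $x_a=a(i)$ is a solution. So the
whole system has a solution. This is a non-zero homomorphism
$h\colon\Z^I\to\Z$ which kills every function vanishing on some $I_s$.

By Theorem~\ref{thm:los}, we have $h=\sum_{l=1}^r c_l\lim_{\cu_l}$ for
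distinct countably complete ultrafilters $\cu_l$ and non-zero integers
$c_l$, with $r\ge1$. Suppose that $I_s\notin\cu_1$ for some $s$. There is
then a set $J\in\cu_1$ which is disjoint from $I_s$ and belongs to none
of $\cu_2,\dots,\cu_r$. Its characteristic function vanishes on $I_s$
but is sent by $h$ to $c_1$, a contradiction. So $\cu_1$ is fine.
\end{proof}

Combining the two propositions gives the following result, which
contains Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:generators}
For an uncountable cardinal $\kappa$, the following are equivalent:
\begin{enumerate}
\item $\kappa$ is $\omega_1$-strongly compact;
\item $\kappa$-homotopic morphisms of $\ch_*$ whose codomain has
dimension at most $2$ are equal;
\item the objects of $\ch_*(1,2)$ of size less than $\kappa$ form a
family of generators;
\item there is a faithful functor $F\colon\ch_*(1,2)\to\Set$ such that
each element of each $FX$ lies in the image of $Fu$, for some
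$u\colon K\to X$ in $\ch_*(1,2)$ with $\size K<\kappa$;
\item every essential map $X\to S^2$ with $X\in\ch_*(1,2)$ is essential
on a pointed connected subcomplex of size less than $\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:compact} shows that (1) implies (2), which clearly
implies (3). Given (3), we obtain (4) by taking $F=\coprod_K[K,-]$, where
$K$ runs through the standard members of $\cs_2$ of size less than
$\kappa$. A functor as in (4) takes the same value on any two
$\kappa$-homotopic morphisms, so its faithfulness gives (5). Finally (5)
implies (1) by Proposition~\ref{prop:converse}.
\end{proof}

\begin{remark}
Without base points there is never a set of generators, as one sees by a
variant of the example in \cite[Section~2]{AC}. Let $\lambda$ be an
uncountable regular cardinal, $G$ the group of permutations of $\lambda$
moving fewer than $\lambda$ points, and $\sigma$ an involution of
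$\lambda$ without fixed points. Conjugation by $\sigma$ is not an inner
automorphism of $G$, but it agrees with one on each subset of $G$ of
cardinality less than $\lambda$. Let $Y$ be a two-dimensional complex
with fundamental group $G$, and $X$ a wedge of circles indexed by $G$.
The two maps $X\to Y$ sending the circle indexed by $a$ to $a$ and to
$\sigma a\sigma^{-1}$ are not freely homotopic, although they are so on
each subcomplex of size less than $\lambda$.
\end{remark}

\section{Other ranges of dimensions}\label{sect:ranges}

We finish by determining which of the categories $\ch_*(k,n)$ are
concrete. For an abelian group $G$ and $k\ge2$, let $M(G,k)$ be a Moore
space having one vertex and all other cells in dimensions $k$ and $k+1$.
Every homomorphism $G\to G'$ is induced by a map $M(G,k)\to M(G',k)$.

We shall use the following calculation. Let $d\ge2$, and let $X$ be the
mapping cone of a map between wedges of $(d-1)$-spheres which induces
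$F_1\to F_0$ on $H_{d-1}$. The Puppe sequence gives an exact sequence of
pointed sets
\begin{equation}\label{eq:puppe}
\Hom(F_0,\pi_dY)\to\Hom(F_1,\pi_dY)\to[X,Y]\to[X^{(d-1)},Y],
\end{equation}
natural in $Y$, in which $X^{(d-1)}$ is the $(d-1)$-skeleton. The
cokernel of its first map is $H^d(X;\pi_dY)$.

\subsection{Ranges which are not concrete}

Fix a prime $p$. For an abelian group $G$, the subgroups $p^\alpha G$
are defined by $p^0G=G$ and $p^{\alpha+1}G=p(p^\alpha G)$, with
intersections at limit ordinals. For each ordinal $\alpha$ there is an
abelian $p$-group $G_\alpha$ with $p^\alpha G_\alpha$ cyclic of order
$p$: one can take a generalized Pr\"ufer group
\cite[Section~81]{Fuchs}. Let $\iota_\alpha\colon\Z/p\to G_\alpha$ be
the inclusion of this subgroup. Homomorphisms preserve the subgroups
$p^\alpha G$, and $p^\alpha G_\beta=0$ if $\beta<\alpha$. So in that
case $\iota_\beta$ does not extend along $\iota_\alpha$.

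The next lemma is Freyd's argument \cite{Freyd70}, arranged so as to
keep track of dimensions.

\begin{lemma}\label{lem:freyd}
Let $d\ge2$, and let $\cc$ be a full subcategory of $\ch_*$ containing
$\ch_*(d-1,d)$. Suppose given $Z\in\cc$ and a homomorphism
$s\colon\Z/p\to\pi_dZ$, such that for each $\alpha$ there are a morphism
$j_\alpha\colon Z\to Z_\alpha$ in $\cc$ and a commutative square
\[
\xymatrix{
\Z/p \ar[r]^-{\iota_\alpha} \ar[d]_s & G_\alpha \ar[d]^{s_\alpha} \\
\pi_dZ \ar[r]_-{(j_\alpha)_*} & \pi_dZ_\alpha }
\]
with $s_\alpha$ a split monomorphism. Then for every functor
$F\colon\cc\to\Set$ there are an ordinal $\beta$ and an essential map
$f\colon X\to Z_\beta$, with $X\in\ch_*(d-1,d)$, such that $Ff=F(*)$.
\end{lemma}

\begin{proof}
Each $Fj_\alpha$ induces an equivalence relation on the set $FZ$, so
there are ordinals $\beta<\alpha$ for which these relations coincide.
Choose a free resolution
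\[
0\to F_1\to F_0\to\operatorname{coker}\iota_\alpha\to0 .
\]
A lifting $F_0\to G_\alpha$ restricts to a homomorphism
$c\colon F_1\to\Z/p$, and exhibits $G_\alpha$ as the pushout of
$F_0\leftarrow F_1\to\Z/p$. Thus $\iota_\alpha c$ extends over $F_0$,
while $\iota_\beta c$ does not.

Let $X$ be a mapping cone for $F_1\to F_0$ as above, and let
$e\in[X,Z]$ be the image of $sc$ in \eqref{eq:puppe}. By exactness we
have $j_\alpha e=*$ and, since $s_\beta$ has a retraction,
$j_\beta e\ne*$. Now $Fe$ and $F(*)$ have the same composite with
$Fj_\alpha$, and so also with $Fj_\beta$. Take $f=j_\beta e$.
\end{proof}

\begin{proposition}\label{prop:negative}
The categories $\ch_*(k,k+2)$ for $k\ge1$, and the category
$\ch_*(2,3)$, are not concrete.
\end{proposition}

\begin{proof}
For $\ch_*(k,k+2)$, apply the lemma with $d=k+1$, taking $j_\alpha$ to
be a map $M(\Z/p,d)\to M(G_\alpha,d)$ which induces $\iota_\alpha$.

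For $\ch_*(2,3)$, let $M=M(G,2)$. The homotopy sequence of the pair
$(S^2\times M,S^2\vee M)$ gives a split short exact sequence
\[
0\to\pi_4(S^2\times M,S^2\vee M)\to\pi_3(S^2\vee M)\to
\pi_3S^2\oplus\pi_3M\to0 .
\]
The pair is $3$-connected and its spaces are simply connected, so the
Hurewicz theorem identifies the first group with
$H_4(S^2\wedge M)\cong G$, naturally in $M$. The lemma therefore applies
with $d=3$, and with $j_\alpha$ the map
$S^2\vee M(\Z/p,2)\to S^2\vee M(G_\alpha,2)$ formed from the identity
and a map inducing $\iota_\alpha$.
\end{proof}

We can also see that the bound on the codomain in Theorem~\ref{thm:A}
cannot be traded for the same bound on the domain.

\begin{corollary}
Let $m,n\ge1$. There is a functor $\ch_*\to\Set$ which is injective on
$[X,Y]$ whenever $\dim X\le m$ and $\dim Y\le n$ if and only if $m=1$ or
$n\le2$.
\end{corollary}

\begin{proof}
For $m=1$ use $\pi_1$, and for $n\le2$ use $T$. In the remaining cases,
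apply Lemma~\ref{lem:freyd} with $\cc=\ch_*$ and $d=2$ to the maps
$M(\Z/p,2)\to M(G_\alpha,2)$.
\end{proof}

\subsection{Two adjacent dimensions}

The obstruction in $\ch_*(2,3)$ comes from Whitehead products. These no
longer contribute when the connectivity is higher.

\begin{proposition}\label{prop:stable}
For $k\ge3$, the category $\ch_*(k,k+1)$ is concrete.
\end{proposition}

\begin{proof}
Let $Y\in\ch_*(k,k+1)$, and put $G=H_kY$. The Hurewicz map is bijective
in degree $k$ and surjective in degree $k+1$, and $H_{k+1}Y$ is free. So
there is a homology isomorphism, and hence a homotopy equivalence,
$M(G,k)\vee W\to Y$, in which $W$ is a wedge of $(k+1)$-spheres. We
identify $Y$ with this wedge sum. Its inclusion into $M(G,k)\times W$ is
$2k$-connected, so that
\[
\pi_{k+1}Y=\pi_{k+1}M(G,k)\oplus\pi_{k+1}W .
\]
Since $k\ge3$, composition with the suspended Hopf map gives a natural
isomorphism $G/2G\cong\pi_{k+1}M(G,k)$, by Whitehead's exact sequence
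\cite{Whitehead}.

Let $X\in\ch_*(k,k+1)$, and let $f,g\in[X,Y]$ be distinct, with
$\pi_kf=\pi_kg$. Put $N=M(\Z/2,k)$. We claim that $hf\ne hg$ for some
morphism $h$ from $Y$ to either $W$ or $N$.

By the first paragraph, we may take $X$ to be the mapping cone of a map
between wedges of $k$-spheres. This map is, up to homotopy, a double
suspension. So \eqref{eq:puppe}, with $d=k+1$, is an exact sequence of
abelian groups, natural in $Y$. As $f$ and $g$ agree on the
$k$-skeleton, $f-g$ corresponds to a non-zero element
\[
e=(e_1,e_2)\in H^{k+1}(X;G/2G)\oplus H^{k+1}(X;\pi_{k+1}W),
\]
and $hf\ne hg$ just when $h_*e\ne0$. If $e_2\ne0$, take $h$ to be the
projection to $W$. Otherwise $e_1$ is a non-zero element of
\[
H^{k+1}(X;G/2G)\cong\Hom\bigl(H_{k+1}(X;\Z/2),G/2G\bigr),
\]
and remains non-zero under some homomorphism $G/2G\to\Z/2$. Take $h$ to
be the projection to $M(G,k)$, followed by a map to $N$ inducing the
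corresponding homomorphism $G\to\Z/2$. This proves the claim.

In the first case $T(hf)\ne T(hg)$ by Theorem~\ref{thm:pointed}, since
$W\in\cs_{k+1}$, and so $Tf\ne Tg$. In the second case $Df\ne Dg$, where
$DX$ is the power set of $[X,N]$, made into a covariant functor of $X$
by taking inverse images. So $X\mapsto\pi_kX\sqcup TX\sqcup DX$ is
faithful on $\ch_*(k,k+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Each object of $\ch_*(k,k)$ is homotopy equivalent to a wedge of
$k$-spheres, so $\pi_k$ is faithful on this category. The category
$\ch_*(k,k+1)$ is concrete for $k=1$ by Theorem~\ref{thm:pointed}, and
for $k\ge3$ by Proposition~\ref{prop:stable}. In every other case
$\ch_*(k,n)$ contains $\ch_*(2,3)$ or $\ch_*(k,k+2)$, and so is not
concrete by Proposition~\ref{prop:negative}.
\end{proof}

\end{document}
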